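\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

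\title[Real bialgebraic curves via reflections]{Real bialgebraic curves in algebraic Riemann surfaces via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth connected complex algebraic curve with non-trivial fundamental group. Sheth and Tamiozzo determined when a real algebraic arc in the universal cover can project into a real algebraic curve of $X$, and when infinitely many inequivalent curves arise in this way. We give a short proof of their theorem. One covering space argument, valid in the flat and hyperbolic cases alike, shows that these curves come from the reflections commensurating the fundamental group. No functional transcendence theorem is used. As in the original proof, finiteness in the non-arithmetic case is deduced from Margulis' commensurator criterion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

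\section{Introduction}

\subsection{Motivation, aims and structure of the article}
Consider the covering $\CC\to\CC^\times$, $z\mapsto e^{2\pi i z}$. It maps horizontal lines to circles and vertical lines to rays. Any other line becomes a logarithmic spiral, which lies on no real algebraic curve. The two exceptional directions can be read off from the group of periods: the reflection in a line carries $\Z$ to a commensurable group exactly when the line is horizontal or vertical. We will see, by an elementary argument, that the same rule governs all algebraic arcs and all algebraic Riemann surfaces.

\subsubsection{Complex bialgebraic geometry}
A subvariety is called bialgebraic when it is algebraic both upstairs and downstairs for a transcendental uniformization map. Such subvarieties are usually classified by means of functional transcendence theorems, such as those of Ax \cite{Ax71} for the exponential, of Brownawell--Kubota \cite{BK77} for Weierstrass functions, and of Pila \cite{Pil11}, which also cover the $j$-function. See \cite{KUY18} for a survey.

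\subsubsection{Real bialgebraic geometry}
Tamiozzo \cite{Tam23} studied the real version of the question for the exponential and the $j$-function. Sheth and Tamiozzo \cite{ST25} then treated all algebraic Riemann surfaces, and Sheth \cite{She26} the Gamma function. These works complexify the real problem and apply a classification of complex bialgebraic curves.

Our aim is a direct proof of the main theorem of \cite{ST25}, recalled as Theorem \ref{thm:main} below. The heart of it is \S\ref{sec:key}, where we attach a reflection to each bialgebraic curve. The existence criterion follows in \S\ref{sec:exist}, and the finiteness criterion in \S\ref{sec:count}.

\subsection{Overview of the main results}
Throughout, $X$ is a smooth connected complex algebraic curve which is not simply connected, and $Y=\Res_{\CC/\R}X$, so that $Y(\R)=X(\CC)$. We write $p\colon\tX\to X$ for the universal cover, where $\tX$ is $\CC=\R^2$ or the upper half-plane $\Hp$, and $\Gamma$ for its group of deck transformations.

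An \emph{algebraic arc} is a subset $\cI\subset\tX$, homeomorphic to an open interval, which is a neighbourhood of a smooth point in a real plane algebraic curve. Following \cite{ST25}, a \emph{bialgebraic curve} is a set $\cC=C(\R)$, with $C\subset Y$ an irreducible curve, that contains $p(\cI)$ for some algebraic arc $\cI$. Bialgebraic curves exchanged by an automorphism of $X$ are called \emph{equivalent}.

\begin{theorem}[{Sheth--Tamiozzo \cite[Theorem 1.2.2]{ST25}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item The surface $Y(\R)$ contains a bialgebraic curve if and only if some connected finite \'etale cover of $X$ has a model over $\R$ with a real point.
\item The bialgebraic curves fall into infinitely many equivalence classes if and only if either $X$ is an elliptic curve with complex multiplication, or $\tX=\Hp$ and $\Gamma$ is an arithmetic lattice in $\PGL(\R)^+$.
\end{enumerate}
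\end{theorem}

By a \emph{reflection} we mean an antiholomorphic involution $r$ of $\tX$ with a fixed point. It is an isometry of the Euclidean or hyperbolic plane, so $\Fix(r)$ is a geodesic, which we call the \emph{mirror} of $r$. Put
\[
\Gamma_r=\Gamma\cap r\Gamma r,\qquad \cR=\{\text{reflections } r \text{ such that } [\Gamma:\Gamma_r]<\infty\}.
\]
Since $r$ normalizes $\Gamma_r$, it lies in $\cR$ exactly when $\Gamma$ and $r\Gamma r$ are commensurable. We deduce Theorem \ref{thm:main} from the following classification.

\begin{theorem}\label{thm:refl}
For $r\in\cR$, the Zariski closure $C_r$ of $p(\Fix(r))$ in $Y$ is an irreducible curve. The bialgebraic curves in $Y(\R)$ are exactly the sets $\cC_r=C_r(\R)$ with $r\in\cR$. Moreover, $\cC_r=\cC_s$ if and only if $\Gamma r\Gamma=\Gamma s\Gamma$.
\end{theorem}

\subsubsection{Proof strategy}
The Schwarz reflection in an algebraic arc is a multivalued algebraic function of $\bar z$ (see \cite{Dav74}), so it has finitely many branch points. If the image of the arc in $X$ is also algebraic, the branch points lying in $\tX$ are permuted by a subgroup of finite index of $\Gamma$. This subgroup is infinite and acts freely, so there are no such points. The Schwarz reflection is therefore single-valued on $\tX$, and is a reflection in the above sense.

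In \cite{ST25} there is instead one argument for each type of curve. The case of $\CC^\times$ is taken from \cite{Tam23} and rests on Ax's theorem. Genus one rests on \cite{BK77,Pil11} and an analysis of period lattices. For hyperbolic curves, the stabilizer of the complexified arc in $\PGL(\CC)^2$ is computed using Borel's density theorem, the simplicity of $\PGL(\CC)$ and the description of its automorphisms. None of this is needed here. We also treat cocompact and non-cocompact arithmetic lattices together, with no use of modular polynomials or of embeddings of quadratic fields.

The one deep input that we keep is Margulis' criterion, Theorem \ref{thm:margulis}. It enters only in the finiteness statement for non-arithmetic lattices, and Remark \ref{rem:margulis} shows that this statement contains a case of the criterion.

\begin{remark}
Several of the ideas below come from earlier work.
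\begin{enumerate}
\item Complexification is the method of \cite{Tam23}. The finite index stabilizer in Lemma \ref{lem:index} and the appeal to Margulis' criterion occur in \cite[\S\S4.4--4.5]{ST25}, where the strategy is attributed to Klingler. The real covers $X_r$ and the use of quaternions of trace zero are in \cite[\S\S4.5--4.6]{ST25}. In substance, Theorem \ref{thm:refl} unifies the case-by-case descriptions of that paper; what we contribute is its proof.
\item Chambert-Loir and Loeser \cite[\S7]{CLL17} use the invariance of a branch locus to recognize M\"obius transformations, in their proof of a non-archimedean Ax--Lindemann theorem. This is the closest precedent we know for Lemma \ref{lem:split}.
\item Eremenko \cite[Examples 1 and 2]{Ere12} uses the reflection in a line to decide whether its image under a Weierstrass function is algebraic.
\item Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS} characterize arithmetic hyperbolic lattices in all dimensions by counting fixed spaces of finite subgroups of the commensurator. The count in \S\ref{ssec:hyp} is essentially the two-dimensional case of their criterion.
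\end{enumerate}
\end{remark}

\subsection{Notation and conventions}\label{ssec:conv}
We use the following standard facts.
\begin{enumerate}
\item[(a)] The group $\Gamma$ is countable and acts freely on $\tX$. It is infinite, because it is non-trivial and a finite group of automorphisms of $\tX$ has a fixed point.
\item[(b)] We identify complex varieties with their complex points. The conjugate curve $\overline X$ has the same points as $X$ and the opposite complex structure. We have $Y_\CC=X\times\overline X$; complex conjugation swaps the factors, and $Y(\R)$ is the diagonal. Subvarieties stable under the swap are defined over $\R$.
\item[(c)] A finite unramified cover of a smooth complex algebraic curve is algebraic and finite \'etale (Riemann's existence theorem). A biholomorphism between smooth complex algebraic curves extends over the punctures, hence is algebraic. By Galois descent, real models of such a curve correspond to antiholomorphic involutions, and real points to fixed points.
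\end{enumerate}

\section{From algebraic arcs to reflections}\label{sec:key}

In this section we show that the arc defining a bialgebraic curve runs along the mirror of an element of $\cR$.

\subsection{Setting and main statement}

\begin{proposition}\label{prop:key}
Let $\cI\subset\tX$ be an algebraic arc, and let $Z\subset X\times\overline X$ be an algebraic curve containing $(p(z),p(z))$ for every $z\in\cI$. Then some $r\in\cR$ fixes a subarc of $\cI$ pointwise.
\end{proposition}

\begin{definition}
Let $M$ and $N$ be Riemann surfaces. A subset $A\subset M\times N$ \emph{splits at} $x\in M$ if there is an open disc $D\ni x$ such that $A\cap(D\times N)$ is a disjoint union of graphs of antiholomorphic maps $D\to N$, each open in $A$.
\end{definition}

If $A$ splits everywhere, then $A\to M$ is a covering. It makes $A$ a Riemann surface, possibly disconnected, on which the projection to $N$ is antiholomorphic.

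If $M$ and $N$ are algebraic and $A$ is an algebraic curve in $M\times\overline N$, then $A\to M$ is finite \'etale over the complement of a finite set. At every point outside this set, $A$ splits into finitely many graphs.

\subsection{Proof of Proposition \ref{prop:key}}

\subsubsection{Continuing the arc}
Choose a finite set $T\subset X$ outside which $Z$ splits into finitely many graphs. The set $p^{-1}(T)$ is closed and discrete, so its complement $\Omega\subset\tX$ is open and connected. Passing to a subarc, we may assume that $\cI\subset\Omega$. Let
\[
E=\{(z,w)\in\Omega\times\tX\mid (p(z),p(w))\in Z\}.
\]
This set splits at every point of $\Omega$. Indeed, if $Z$ is locally the disjoint union of the graphs of $g_1,\dots,g_d$, then $E$ is locally the disjoint union of the graphs of all lifts to $\tX$ of the maps $g_i\circ p$. Thus $E\to\Omega$ is a covering, and so is its restriction to each connected component. Let $W$ be the component containing $\{(z,z)\mid z\in\cI\}$.

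Since $\cI$ is algebraic, there is a non-zero polynomial $P\in\CC[z,w]$ with $P(z,\bar z)=0$ on $\cI$. The function $P(z,\bar w)$ is holomorphic on $W$ and vanishes along an arc, so it vanishes identically. Hence
\[
W\subset\widehat Z=\{(z,w)\in\CC\times\CC\mid P(z,\bar w)=0\},
\]
and $\widehat Z$ is an algebraic curve in $\CC\times\overline{\CC}$.

\begin{lemma}\label{lem:index}
The group $\Gamma'=\{\gamma\in\Gamma\mid(\gamma,\delta)W=W\text{ for some }\delta\in\Gamma\}$ has finite index in $\Gamma$.
\end{lemma}

\begin{proof}
The group $\Gamma\times\Gamma$ acts on $E$ and permutes its components. Every component meets the fibre above a given point $z_0\in\Omega$. This fibre is a finite union of orbits of $1\times\Gamma$, one for each point of $Z$ above $p(z_0)$. So the components of $E$, taken modulo $1\times\Gamma$, form a finite set. The group $\Gamma\times1$ acts on this set, and $\Gamma'$ is the stabilizer of the class of $W$.
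\end{proof}

\begin{lemma}\label{lem:split}
The closure $W^{\mathrm{cl}}$ of $W$ in $\tX\times\tX$ splits at every point of $\tX$.
\end{lemma}

\begin{proof}
Let $S\subset\tX$ be the set of points where $W^{\mathrm{cl}}$ does not split. It is stable under $\Gamma'$, which is infinite and acts freely. Therefore, if $S$ is finite then it is empty. To prove finiteness, it suffices to show that $W^{\mathrm{cl}}$ splits at every $x\in\tX$ where $\widehat Z$ does.

Take a disc $D\subset\tX$ centred at $x$, so small that $D^*=D\smallsetminus\{x\}$ lies in $\Omega$ and that $\widehat Z$ is, above $D$, the disjoint union of the graphs of antiholomorphic maps $f_1,\dots,f_n\colon D\to\CC$. Paths in $D^*$ lift to $W$, and a lifted path, being contained in $\widehat Z$, stays on one graph. So the part of $W$ above $D^*$ is the union of the graphs of $f_j|_{D^*}$, for $j$ in some subset $J\subset\{1,\dots,n\}$.

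For $j\in J$ we have $f_j(D^*)\subset\tX$, and it follows that $f_j(x)\in\tX$. This is clear if $\tX=\CC$. If $\tX=\Hp$, the harmonic function $\operatorname{Im}f_j$ is positive on a circle around $x$, hence at $x$. The part of $W$ above $D^*$ is dense in the part above $D$, so $W^{\mathrm{cl}}\cap(D\times\tX)$ is the union of the graphs of the maps $f_j\colon D\to\tX$, $j\in J$.
\end{proof}

\subsubsection{Conclusion}
By Lemma \ref{lem:split}, $W^{\mathrm{cl}}$ is a connected covering of the simply connected surface $\tX$. It is therefore the graph of an antiholomorphic map $r\colon\tX\to\tX$, which fixes $\cI$ pointwise. The holomorphic map $r\circ r$ also fixes $\cI$, so it is the identity, and $r$ is a reflection.

If $(\gamma,\delta)\in\Gamma\times\Gamma$ preserves $W$, then it preserves the graph of $r$, which means that $r\gamma=\delta r$. Hence $\Gamma'\subset\Gamma_r$, and $r\in\cR$ by Lemma \ref{lem:index}. \qed

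\section{Bialgebraic curves and real \'etale covers}\label{sec:exist}

We now go from reflections back to curves, and obtain Theorem \ref{thm:refl} and the first half of Theorem \ref{thm:main}.

\subsection{The curve attached to a reflection}\label{ssec:cover}
Let $r\in\cR$. The quotient $X_r=\Gamma_r\backslash\tX$ is a connected finite \'etale cover of $X$; call the projection $q$. As $r$ normalizes $\Gamma_r$, it induces an antiholomorphic involution $c$ of $X_r$ with fixed points. By \S\ref{ssec:conv}(c), the curve $X_r$ has a real model with real points.

The map $(q,q\circ c)\colon X_r\to X\times\overline X$ is algebraic, and it is finite because $q$ is. Its image
\[
Z_r=\{(p(z),p(rz))\mid z\in\tX\}
\]
is thus an irreducible closed curve. Replacing $z$ by $rz$ shows that $Z_r$ is stable under the swap, so it is the complexification of an irreducible curve in $Y$. This curve contains the infinite set $p(\Fix(r))$, hence it is the Zariski closure $C_r$ of that set. Since $\Fix(r)$ is a line, a half-line or a half-circle, it contains an algebraic arc, and $\cC_r$ is bialgebraic.

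\subsection{Proof of Theorem \ref{thm:refl}}
Let $C(\R)$ be a bialgebraic curve. Proposition \ref{prop:key}, applied to $Z=C_\CC$, gives $r\in\cR$ such that $C$ and $C_r$ have infinitely many common points. Both curves are irreducible, so $C=C_r$.

For the same reason, $\cC_r=\cC_s$ if and only if $Z_r=Z_s$. The formula for $Z_r$ shows that it depends only on $\Gamma r\Gamma$. Conversely, suppose that $Z_r=Z_s$. For each $z\in\tX$ there are then $\gamma,\delta\in\Gamma$ with $sz=\delta r\gamma z$. As $\Gamma$ is countable, one pair $(\gamma,\delta)$ works for uncountably many $z$, and the identity theorem gives $s=\delta r\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:main}(1)}
If there is a bialgebraic curve, then there is some $r\in\cR$, and $X_r$ is a cover of the required kind.

Conversely, let $X'=\Gamma_1\backslash\tX$, with $\Gamma_1$ of finite index in $\Gamma$, and suppose that $X'$ has an antiholomorphic involution fixing the image of a point $z_0\in\tX$. Lift the involution to an antiholomorphic map $r\colon\tX\to\tX$ with $rz_0=z_0$. Then $r^2$ is an element of $\Gamma_1$ with a fixed point, so $r$ is a reflection. Being a lift, $r$ normalizes $\Gamma_1$. Hence $\Gamma_1\subset\Gamma_r$, so $r\in\cR$ and $\cC_r$ is a bialgebraic curve. \qed

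\section{Counting bialgebraic curves}\label{sec:count}

It remains to prove Theorem \ref{thm:main}(2). In view of Theorem \ref{thm:refl}, this is a matter of counting reflections.

\subsection{The flat case}\label{ssec:flat}
Suppose that $\tX=\CC$. Then $\Gamma$ is a discrete subgroup of $\CC$ of rank one or two, acting by translations, and $X$ is $\CC^\times$ or an elliptic curve. Let $V\subset\CC$ be the $\Q$-span of $\Gamma$.

\begin{lemma}\label{lem:U}
Bialgebraic curves modulo translations of $X$ are in bijection with
\[
U=\{u\in\CC\mid |u|=1\text{ and }u\overline V=V\}.
\]
\end{lemma}

\begin{proof}
A reflection has the form $r(z)=u\bar z+b$ with $|u|=1$, and every such $u$ occurs. The group $r\Gamma r$ consists of the translations by $u\overline\Gamma$, so $r\in\cR$ if and only if $u\in U$. All elements of $\Gamma r\Gamma$ have the same coefficient $u$, so $u$ depends only on $\cC_r$ by Theorem \ref{thm:refl}. A translation $t$ sends $\cC_r$ to $\cC_{trt^{-1}}$. Finally, two reflections are conjugate by a translation if and only if their mirrors are parallel, that is, if and only if they have the same $u$.
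\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}(2) for $\tX=\CC$}
Translations have finite index in the automorphism group of $X$. By Lemma \ref{lem:U}, there are infinitely many equivalence classes exactly when $U$ is infinite.

Let $K=\{k\in\CC\mid kV\subset V\}$. This field is imaginary quadratic if $X$ is an elliptic curve with complex multiplication, and is $\Q$ otherwise. The ratio of two elements of $U$ lies in $K$ and has absolute value one. So $U$ has at most two elements when $K=\Q$.

If $K$ is imaginary quadratic, rescale $\Gamma$ so that it contains $1$. Then $V=K=\overline V$. For a fixed $\alpha\in K\smallsetminus\Q$, the numbers $(n+\alpha)/(n+\bar\alpha)$, $n\in\Z$, are distinct elements of $U$. \qed

\begin{remark}
The mirrors with coefficient $u$ are the translates of $\sqrt u\,\R$. Without complex multiplication there are thus either no admissible directions or two perpendicular ones. With complex multiplication, Hilbert's Theorem 90 shows that the admissible directions are those of the non-zero periods. These are the lines found in \cite[Theorem 2.2.4]{Tam23} and \cite[Theorem 2.1.3]{ST25}.
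\end{remark}

\subsection{The hyperbolic case}\label{ssec:hyp}
Suppose that $\tX=\Hp$. Then $\Gamma$ is a lattice in $\PGL(\R)^+$, and $X$ has finitely many automorphisms. We must therefore show that there are infinitely many bialgebraic curves if and only if $\Gamma$ is arithmetic.

We identify $\PGL(\R)$ with the isometry group of $\Hp$, a matrix of negative determinant acting by $z\mapsto(a\bar z+b)/(c\bar z+d)$. The reflections are the classes of matrices with trace zero and negative determinant.

\subsubsection{Arithmetic lattices}\label{sssec:arith}
Recall that $\Gamma$ is arithmetic if and only if it is commensurable with a group $\Delta$ of the following form (see \cite[Propositions 6.1.5 and 6.2.6]{Mor15}). One takes a totally real number field $F\subset\R$, a quaternion algebra $B$ over $F$ ramified at all the other real places, an isomorphism $B\otimes_F\R\simeq M_2(\R)$, and an order $O\subset B$. Then $\Delta$ is the image in $\PGL(\R)^+$ of the group $O^1$ of elements of $O$ of reduced norm one. The algebra $B=M_2(\Q)$ is allowed.

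Let $\Comm(\Gamma)$ be the group of all $g\in\PGL(\R)^+$ such that $g\Gamma g^{-1}$ is commensurable with $\Gamma$.

\begin{theorem}[{Margulis \cite[Theorem $1'$]{Mar91}}]\label{thm:margulis}
A non-arithmetic lattice $\Gamma\subset\PGL(\R)^+$ has finite index in $\Comm(\Gamma)$.
\end{theorem}

\subsubsection{Proof of Theorem \ref{thm:main}(2) for $\tX=\Hp$}\label{sssec:hypproof}
Assume first that $\Gamma$ is not arithmetic. If $\cR$ contains an element $r_0$, then $\cR\subset r_0\Comm(\Gamma)$. By Theorem \ref{thm:margulis}, $\cR$ is covered by finitely many cosets $g\Gamma$. By Theorem \ref{thm:refl}, there are finitely many bialgebraic curves.

Now assume that $\Gamma$ is arithmetic, and take $B$, $O$ and $\Delta$ as in \S\ref{sssec:arith}. Let $\beta\in B\subset M_2(\R)$ have trace zero and negative determinant, and let $r$ be the corresponding reflection. Choose an integer $n\geqslant1$ with $n\beta O\beta^{-1}\subset O$. The subgroup $O^1\cap(1+nO)$ has finite index in $O^1$, since $O/nO$ is finite, and $\beta$ conjugates it into $O^1$. Thus $\Delta\cap r\Delta r$ has finite index in $\Delta$ and, conjugating by $r$, in $r\Delta r$. As $\Gamma$ is commensurable with $\Delta$, we get $r\in\cR$.

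The elements of $B$ of trace zero form a $\Q$-vector space that spans the space of real matrices of trace zero, so they are dense in it. Hence $\cR$ is dense in the set of all reflections. The mirrors of the elements of $\cR$ then have dense union in $\Hp$, so the curves $\cC_r$ have dense union in $Y(\R)$. Each of them is closed and nowhere dense, so there are infinitely many. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:margulis}
Theorem \ref{thm:main}(2) implies Theorem \ref{thm:margulis} for every torsion-free lattice with $\cR\neq\varnothing$, so some form of Margulis' criterion has to enter any proof. Indeed, if $\Gamma$ has infinite index in $\Comm(\Gamma)$, then $\Comm(\Gamma)$ is not discrete. The Lie algebra of its closure is non-zero and stable under $\Gamma$, hence is all of $\mathfrak{sl}_2(\R)$ by Borel's density theorem. So the conjugates under $\Comm(\Gamma)$ of one element of $\cR$ are dense among reflections. As in \S\ref{sssec:hypproof} there are infinitely many bialgebraic curves, and Theorem \ref{thm:main}(2) says that $\Gamma$ is arithmetic.
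\end{remark}

\end{document}
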